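\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks[4]

\title[Newtonian limit: large data and optimal rates]{The Newtonian Limit of the Relativistic Boltzmann Equation in a Periodic Box: Large Data and Optimal Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Newtonian limit $c\to\infty$ of the hard-ball relativistic Boltzmann equation in $\T^3$, with no smallness assumption. We show that every Newtonian solution which stays bounded in a polynomially weighted $L^\infty$ space is the limit, uniformly in time, of relativistic solutions defined on the same finite or infinite time interval. We then find the optimal convergence rates. For data that are $H^1$ in $x$, the rate in $L^2_{x,p}$ is $c^{-2}$, with no regularity in $p$. For data that are $C^\alpha$ in $x$ and $C^\sigma$ in $p$, the rate in $L^\infty_{x,p}$ is $c^{-\min\{2\alpha,1+4\sigma\}}$, with an extra factor $\log c$ exactly when $(\alpha,\sigma)=(1,\frac14)$. This rate is attained for all $\alpha,\sigma\in(0,1]$. For Newtonian data of any size that depend on one space variable, we verify the boundedness hypothesis for all time.
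\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The relativistic Boltzmann equation}
For particles of unit mass and constant cross-section, the relativistic Boltzmann equation is $D_cF=Q_c(F,F)$, where
\[
D_c=\partial_t+\hat p\cdot\nabla_x,\qquad
Q_c(F,G)=\int_{\R^3}\int_{\Sp}v_c\,[F(p')G(q')-F(p)G(q)]\,d\omega\,dq .
\]
Here $x\in\T^3=(\R/\mathbb Z)^3$, $p\in\R^3$, and $c$ is the speed of light. We put
\[
p^0=\sqrt{c^2+|p|^2},\qquad \hat p=\frac{cp}{p^0},\qquad
E_c(p)=cp^0-c^2=\frac{|p|^2}{1+\sqrt{1+|p|^2/c^2}} .
\]
With $\mathfrak s=2(p^0q^0-p\cdot q+c^2)\le 4p^0q^0$ and $\mathfrak g=\sqrt{\mathfrak s-4c^2}$, the M{\o}ller velocity and the outgoing momenta are
\begin{gather*}
v_c=\frac{c\,\mathfrak g\sqrt{\mathfrak s}}{4p^0q^0}=\frac12\sqrt{|\hat p-\hat q|^2-c^{-2}|\hat p\times\hat q|^2},\\
p',q'=\frac{p+q}2\pm\frac{\mathfrak g}2\Big(\omega+\Big(\frac{p^0+q^0}{\sqrt{\mathfrak s}}-1\Big)\frac{(p+q)\cdot\omega}{|p+q|^2}(p+q)\Big).
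\end{gather*}
Collisions preserve $p+q$ and $E_c(p)+E_c(q)$. We allow $c=\infty$, which is the Newtonian hard-sphere equation:
\[
\hat p=p,\qquad E_\infty=\tfrac12|p|^2,\qquad v_\infty=\tfrac12|p-q|,\qquad p',q'=\tfrac12(p+q\pm|p-q|\omega).
\]

To treat polynomial and Maxwellian tails together, fix $\kappa\ge0$ and write $F=\psi_cf$ with $\psi_c=e^{-\kappa E_c}$. The equation becomes
\begin{equation}\label{eq}
D_cf=\Gamma_c(f,f),\qquad \Gamma_c(h,g)=\Gamma_c^+(h,g)-h\,\nu_c[g],
\end{equation}
where
\[
\Gamma^+_c(h,g)=\iint v_c\,\psi_c(q)h(p')g(q')\,d\omega\,dq,\qquad
\nu_c[g]=4\pi\int v_c\,\psi_c(q)g(q)\,dq .
\]
The form $\Gamma_c^+$ is symmetric. If $\kappa=0$, then $f=F$ and $\Gamma_c=Q_c$, and we write $Q_c^+$ for $\Gamma_c^+$. Our norms are
\[
\|h\|_{r,j}=\|w_jh\|_{L^r(\T^3\times\R^3)},\qquad w_j(p)=(1+|p|)^j .
\]

\subsection{A brief history of the Newtonian limit}
Calogero \cite{Cal} justified the limit in a periodic box for short times. Strain \cite{Str} treated data near vacuum and obtained the rate $c^{-2+\delta}$ on finite time intervals. Wang and Xiao \cite{WX} proved estimates for the collision operator that are uniform in $c$ and used them in a joint hydrodynamic and Newtonian limit. Further fluid limits are studied in \cite{LZ,WXZ}. For fixed $c$, global solutions near equilibrium go back to Glassey and Strauss \cite{GS}; see \cite{Wang} for a class of data with large amplitude.

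The closest work is that of Cao, Ouyang, Wang and Xiao \cite{COWX}. They construct global solutions in $\T^3$, uniformly in $c$, for small perturbations of the equilibrium with Maxwellian tails. They also prove convergence in weighted $L^\infty_{x,p}$ at the rate $c^{-2+\delta}$, uniformly in time. For this they assume that the Newtonian datum is Lipschitz in both $x$ and $p$, and that both solutions exist and decay exponentially, uniformly in $c$. They point out that the required existence theory is not available for large data.

\subsection{Main results}
Fix $\kappa\ge0$, $k\ge9$ and $0<T\le\infty$. A solution always means a mild solution whose norm $\|\cdot\|_{\infty,k}$ is locally bounded in time. Our basic hypothesis concerns only the Newtonian equation.

\smallskip
\noindent\textbf{(H)} \emph{Equation \eqref{eq} with $c=\infty$ has a solution $f\ge0$ on $[0,T)$, with datum $f_0\not\equiv0$, such that $\sup_{t<T}\|f(t)\|_{\infty,k}<\infty$.}

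\smallskip
The datum may be large and discontinuous, and it may contain vacuum.

\begin{Theorem}[Global existence]\label{T1}
Assume \textup{(H)} and let $A>0$. There are $c_0,\varepsilon_0,\lambda,C>0$ with the following property. If $c_0\le c<\infty$ and
\[
f_{0,c}\ge0,\qquad \|f_{0,c}\|_{\infty,k}\le A,\qquad \|f_{0,c}-f_0\|_{L^1}\le\varepsilon_0,
\]
then \eqref{eq} has a unique solution $f_c\ge0$ on $[0,T)$ with datum $f_{0,c}$, and $\|f_c(t)\|_{\infty,k}\le C$ for $t<T$. If $T=\infty$, there is a J\"uttner equilibrium $m_c=\exp(a_c+b_c\cdot p-\beta_cE_c)$ such that
\begin{equation}\label{relax}
\|f_c(t)-m_c\|_{\infty,k}\le Ce^{-\lambda t}.
\end{equation}
For finite or infinite $T$, if $f_{0,c}\to f_0$ in $L^1$ as $c\to\infty$, then $\sup_{t<T}\|f_c(t)-f(t)\|_{2,6}\to0$.
\end{Theorem}

In the next three theorems $f_c$ is this solution, with $c_0$ increased and $\varepsilon_0$ decreased if necessary. Let $\tau^x_zh=h(x+z,p)$ and $\tau^p_zh=h(x,p+z)$.

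\begin{Theorem}[Newtonian limit in $L^2_{x,p}$]\label{T2}
Assume \textup{(H)} with $k\ge16$. Let $0<\alpha\le1$, and suppose that $\|\tau^x_zf_0-f_0\|_{2,k-5}\lesssim|z|^\alpha$ for $|z|\le1$. Then
\[
\sup_{t<T}\|f_c(t)-f(t)\|_{2,k-8}\le C\big(\|f_{0,c}-f_0\|_{2,k-8}+c^{-2\alpha}\big).
\]
\end{Theorem}

In $L^\infty_{x,p}$ the regularity in $p$ matters, but only up to a quarter of a derivative. Define
\[
\Theta_\sigma(c)=\begin{cases}c^{-1-4\sigma},&0\le\sigma<\frac14,\\ c^{-2}\log(2+c),&\sigma=\frac14,\\ c^{-2},&\frac14<\sigma\le1.\end{cases}
\]

\begin{Theorem}[Newtonian limit in $L^\infty_{x,p}$]\label{T3}
Assume \textup{(H)} with $k\ge16$. Let $0<\alpha\le1$ and $0\le\sigma\le1$, and suppose that
\begin{equation}\label{holder}
\|\tau^x_zf_0-f_0\|_{\infty,k-1}\lesssim|z|^\alpha,\qquad
\|\tau^p_zf_0-f_0\|_{\infty,k-1}\lesssim|z|^\sigma\qquad(|z|\le1).
\end{equation}
Then
\[
\sup_{t<T}\|f_c(t)-f(t)\|_{\infty,k-8}\le C\big(\|f_{0,c}-f_0\|_{\infty,k-8}+c^{-2\alpha}+\Theta_\sigma(c)\big).
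\]
\end{Theorem}

\begin{Theorem}[Optimality]\label{T4}
Let $\Omega=\T^3\times\{|p|\le1\}$.

\textup{(i)} Assume \textup{(H)} with $T=\infty$. There is $a>0$ such that, for every $c$ and $f_{0,c}$ allowed in Theorem \ref{T1},
\[
\lim_{t\to\infty}\|f_c(t)-f(t)\|_{L^2(\Omega)}\ge ac^{-2}.
\]

\textup{(ii)} Let $\kappa=0$, $k\ge16$ and $\alpha,\sigma\in(0,1]$. There is $f_0$ satisfying \eqref{holder} and \textup{(H)} with $T=\infty$ such that, for $f_{0,c}=f_0$,
\[
\limsup_{c\to\infty}\ \frac{\sup_{t\ge0}\|f_c(t)-f(t)\|_{L^\infty(\Omega)}}{c^{-2\alpha}+\Theta_\sigma(c)}>0 .
\]
For $\sigma=1$ the same holds with $L^2(\Omega)$ in place of $L^\infty(\Omega)$.
\end{Theorem}

Thus the rate in Theorem \ref{T2} is also optimal. Letting $\sigma\downarrow0$ shows that the exponent in $\Theta_0(c)=c^{-1}$ cannot be improved.

The last result builds on a recent preprint of Zhu \cite{Zhu}, who proved a bound of the form $Ce^{Ct}$ for Newtonian solutions in one space dimension.

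\begin{Theorem}[Planar data]\label{T5}
Let $\kappa=0$, and let $f_0=f_0(x_1,p)\ge0$ be nonzero with $\|f_0\|_{\infty,k}<\infty$. Then \textup{(H)} holds with $T=\infty$. Hence the preceding theorems apply on $[0,\infty)$ to planar Newtonian data of any size. The data $f_{0,c}$ need not be planar.
\end{Theorem}

\begin{remark}
For $\kappa=\frac12$, our unknown differs from the perturbation used in \cite{COWX} by a constant factor and an additive equilibrium term. Both converge at the rate $c^{-2}$, by \eqref{el1}. So Theorem \ref{T3} removes from the $L^\infty_{x,p}$ theorem of \cite{COWX} the loss $\delta$, the Lipschitz condition in $p$, the hypotheses on the relativistic solution and the assumed decay of the Newtonian one.

We have not optimized the polynomial weights: \cite{COWX} needs $k>8$ and loses six powers, while we need $k\ge16$ and lose eight. For their data, any $\kappa<\frac12$ can be used with any $k$. Their $L^1_pL^\infty_x$ theorem measures the regularity of the data in that weaker norm, and it is not contained in ours.
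\end{remark}

\begin{remark}
Hypothesis (H) is necessary for the conclusion of Theorem \ref{T1}; see Remark \ref{conv}. It holds with $T=\infty$ for the large-amplitude solutions of \cite{DHWY}. Whether it holds for all three-dimensional data is the open problem of global bounds for the Newtonian equation, which we do not address. Our constants depend on $f$, and for $T=\infty$ they come from compactness arguments.
\end{remark}

\subsection{Key points of the proof}
\mbox{}

$\bullet$ \emph{Absorbing the gain term.} The leading part of the gain term is at most $\frac4{k-2}$ times the loss term, uniformly in $c$ and even near vacuum. For the Newtonian operator, comparisons of this kind appear in \cite{GMM} and \cite[Lemma 4.1]{Zhu}. We derive ours from a Carleman representation; see \cite{JSY} for such representations at fixed $c$.

$\bullet$ \emph{Differentiating in $c^{-2}$.} The gain term is built from generalized Radon transforms. This observation is due to Lions \cite{Lions}; see \cite{And,Wen} for the relativistic case. Differentiating these transforms in $c^{-2}$ costs one derivative. In $L^2_p$ they act on $\R^3$ and gain one derivative, so nothing is lost. At a fixed $p$ they act on $\Sp$ and gain half a derivative. The missing half is shared by the two arguments, which explains the threshold $\sigma=\frac14$.

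$\bullet$ \emph{Large times.} Decay in $L^2$, uniformly in $c$, is inherited from the Newtonian linearized equation by compactness. The estimate allows sources with nonzero moments. We pass to $L^\infty$ by the $L^2$--$L^\infty$ method of Guo \cite{Guo}, which was used for large amplitudes in \cite{DHWY,DW}.

\subsection{Organization of the paper}
Section 2 contains the estimates on the collision operators. Theorems \ref{T1}--\ref{T5} are proved, in order, in Sections 3--7.

\subsection{Notations}
Unless stated otherwise, $1\le c\le\infty$. Constants never depend on $c$. For functions of $p$ we write
\begin{gather*}
|h|_{r,j}=\|w_jh\|_{L^r(\R^3)},\qquad N(h)=|h|_{2,3}\lesssim|h|_{\infty,5},\\
[h]_{\sigma,j}=|h|_{\infty,j}+\sup_{0<|z|\le1}|z|^{-\sigma}|\tau^p_zh-h|_{\infty,j}.
\end{gather*}
The space $C^0$ means $L^\infty$, and $\one_R$ is the indicator of $\{|p|\le R\}$. Solutions of \eqref{eq} conserve
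\[
\Pi_ch=\iint\psi_c\,h\,(1,p,E_c)\,dx\,dp\in\R^5 .
\]

\section{Preliminaries}

\subsection{Some auxiliary estimates}

\begin{Lemma}
We have $|p|\le|p'|+|q'|$ and $|p'|\le|p|+|q|$ for every $c>0$. For $c\ge1$,
\begin{gather}
\begin{gathered}
|p-\hat p|\le\frac{|p|^3}{2c^2},\qquad 0\le E_\infty-E_c\le\frac{|p|^4}{8c^2},\\
E_c\ge\tfrac13\min\{|p|^2,c|p|\},\qquad |\psi_c-\psi_\infty|\lesssim c^{-2},
\end{gathered}\label{el1}\\
\big|2v_c-|\hat p|\big|\le|q|,\qquad |v_c-v_\infty|\lesssim c^{-2}(|p|+|q|)^3.\label{el2}
\end{gather}
\end{Lemma}

\begin{proof}
As a function of $|p|$, the energy $E_c$ is increasing, convex and zero at the origin. Hence it is superadditive, and conservation of energy gives the first claim. The first three bounds in \eqref{el1} follow from the definitions. They imply the fourth, since $0\le\psi_c-\psi_\infty\le\kappa(E_\infty-E_c)\psi_c$.

With $d=\hat p-\hat q$ we have $4v_c^2=|d|^2-c^{-2}|\hat p\times d|^2$. Since $|\hat p|\le\min\{c,|p|\}$,
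\[
\max\big\{|d\cdot p|/|p|,\ (1-c^{-2}|p|^2)|d|\big\}\le2v_c\le|d| .
\]
This gives \eqref{el2}.
\end{proof}

By the Cauchy--Schwarz inequality and \eqref{el2}, uniformly in $p$,
\begin{equation}\label{nu}
\int\Big(w_1(q)+\frac{w_2(q)}{|p-q|}\Big)|g(q)|\,dq\lesssim N(g),\qquad
\Big|\nu_c[g]-2\pi|\hat p|\int\psi_cg\,dq\Big|\lesssim N(g).
\end{equation}

\subsection{Carleman representation}
The collision measure can be written as (see \cite{Str2})
\[
v_c\,d\omega\,dq\,dp=\frac{c\,\mathfrak s}2\,\delta(p^0+q^0-p'^0-q'^0)\,\delta(p+q-p'-q')\,\frac{dp\,dq\,dp'dq'}{p^0q^0p'^0q'^0}.
\]
In particular it is invariant under $(p,q)\leftrightarrow(p',q')$. Put $q=p'+q'-p$ and
\begin{align*}
\Phi_c&=(p'-p)\cdot(q'-p)-c^{-2}\big(E_c(p')-E_c(p)\big)\big(E_c(q')-E_c(p)\big),\\
\cB_c&=\frac{c\,\mathfrak s(p',q')}{2p^0p'^0q'^0}\le\frac{2c}{p^0}.
\end{align*}
Then $2\Phi_c=(q^0)^2-(p'^0+q'^0-p^0)^2$ and $q^0+p'^0+q'^0>p^0$. Integrating in $q$ therefore gives
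\begin{equation}\label{car}
\Gamma_c^+(h,g)(p)=\iint\cB_c\,\delta(\Phi_c)\,\psi_c(q)h(p')g(q')\,dp'dq' .
\end{equation}
The functions $E_c$, $\Phi_c$ and $\cB_c$ are smooth in the momenta and in $c^{-2}\ge0$. Formula \eqref{car} also holds for $c=\infty$, with $\cB_\infty=2$ and $c/p^0=1$.

Let $\Gamma_c^>$ be the part of $\Gamma_c^+$ where $|p'|\ge|q'|$. Then $\Gamma_c^+(h,g)=\Gamma_c^>(h,g)+\Gamma_c^>(g,h)$.

\begin{Lemma}\label{gain}
For every $c>0$,
\begin{equation}\label{g0}
|\Gamma_c^+(h,g)(p)|\le C|h|_{\infty,3}\int\frac{|g(q)|}{|p-q|}\,dq .
\end{equation}
For $c\ge1$ and $j>2$,
\begin{gather}
w_j|\Gamma_c^>(h,g)|\le|h|_{\infty,j}\Big(\frac2{j-2}\nu_c[|g|]+CN(g)\Big),\label{g1}\\
\int w_{2j}|u\,\Gamma_c^>(h,g)|\,dp\le\int w_{2j}\frac{u^2+h^2}2\Big(\frac4{2j-1}\nu_c[|g|]+CN(g)\Big)dp.\label{g2}
\end{gather}
\end{Lemma}

\begin{proof}
On the sphere $p'=\rho\omega$, the function $\Phi_c$ equals $\rho\,\omega\cdot(q'-p)$ plus a constant. Hence $\int_{\Sp}\delta(\Phi_c)\,d\omega\le2\pi/(\rho|p-q'|)$, and \eqref{g0} follows.

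In $\Gamma_c^>$ we have $\rho\ge\max\{|p|/2,|p|-|q'|\}$. If $\rho\ge|p|$, conservation of energy gives $|q|\ge|q'|$, so $\psi_c(q)\le\psi_c(q')$. Splitting the integral of $\rho(1+\rho)^{-j}$ at $\rho=|p|$, we obtain
\[
w_j|\Gamma_c^>(h,g)|\le|h|_{\infty,j}\frac{4\pi c}{p^0}\int\frac{|g(q')|}{|p-q'|}\Big(\frac{\psi_c(q')w_2(p)}{j-2}+C|q'|w_1(p)\Big)dq' .
\]
Now $w_1(p)\le|p-q'|+w_1(q')$ and $cw_1(p)/p^0\le1+|\hat p|\le w_1(p)$. Thus
\begin{align*}
\frac{c\,w_2(p)}{p^0|p-q'|}&\le|\hat p|+1+\frac{w_1(q')w_1(p)}{|p-q'|},\\
\frac{w_1(q')w_1(p)}{|p-q'|}&\le w_1(q')+\frac{w_2(q')}{|p-q'|}.
\end{align*}
Together with \eqref{nu}, this proves \eqref{g1}.

Next we claim that for $i>0$ and $|q|\le|p|$,
\begin{equation}\label{pov}
\int_{\Sp}v_c\,\psi_c(q')w_i(p')\,d\omega\le w_i(p)\Big(\frac{4\pi}{i+1}|\hat p|\psi_c(q)+Cw_1(q)\Big).
\end{equation}
This is clear if $|p|\le2w_1(q)$, since $v_c\le|p|$ and $|p'|\le2|p|$. Otherwise $|p+q|\ge|p|/2$. The energy $E_c(p')$ is an affine function of $\omega$ with gradient $\frac{c\mathfrak g}{2\sqrt{\mathfrak s}}(p+q)$. So the image of $v_c\,d\omega$ under $\omega\mapsto E_c(p')$ has density at most
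\[
\frac{\pi\mathfrak s}{p^0q^0|p+q|}\le\frac{4\pi}{|p+q|}.
\]
Write $\rho=|p'|$. For $\rho\le|p|$ we have $\psi_c(q')\le\psi_c(q)$ and $dE_c\le|\hat p|\,d\rho$. For $|p|\le\rho\le|p|+|q|$ we have $dE_c\le2|p|\,d\rho$. The left side of \eqref{pov} is therefore at most
\[
\frac{4\pi w_i(p)}{|p+q|}\Big(\frac{|\hat p|\psi_c(q)w_1(p)}{i+1}+C|p||q|\Big).
\]
Since $w_1(p)/|p+q|\le1+2w_1(q)/|p|$, the claim follows.

Finally, with $l=j+\frac32$, use
\[
2|u(p)h(p')|\le u(p)^2\frac{w_l(p)}{w_l(p')}+h(p')^2\frac{w_l(p')}{w_l(p)}.
\]
Estimate the first term by \eqref{g1} with exponent $l$. In the second, exchange primed and unprimed variables and apply \eqref{pov} with $i=j-\frac32$. As $l-2=i+1=j-\frac12$, this and \eqref{nu} give \eqref{g2}.
\end{proof}

Define $K_c[m]h=2\Gamma_c^+(m,h)-m\,\nu_c[h]$. Then
\begin{equation}\label{diff}
\Gamma_c(f_1,f_1)-\Gamma_c(f_2,f_2)=K_c[m]h-\nu_c[m]h,\qquad h=f_1-f_2,\quad m=\tfrac12(f_1+f_2).
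\end{equation}

\begin{Lemma}
Let $m\ge0$. Then
\begin{equation}\label{K0}
|K_c[m]h|\le C|m|_{\infty,3}N(h).
\end{equation}
For $8\le j\le l$,
\begin{equation}\label{K1}
w_j|K_c[m]h|\le|h|_{\infty,j}\big(\tfrac23\nu_c[m]+CN(m)\big)+C(1+|\hat p|)w_{j-l}|m|_{\infty,l}N(h).
\end{equation}
For $j\ge5$,
\begin{gather}
\int w_{2j}h\,\big(K_c[m]h-\nu_c[m]h\big)dp\le\int w_{2j}h^2\big(C|m|_{\infty,j+3}-\tfrac19\nu_c[m]\big)dp,\label{K2}\\
|\Gamma_c^+(g,h)|_{r,j}+|g\nu_c[h]|_{r,j}+|h\nu_c[g]|_{r,j}\le C|g|_{\infty,l}|h|_{r,j+1}.\label{bil}
\end{gather}
In \eqref{bil}, $(r,l)=(\infty,j+1)$ or $(2,j+3)$.
\end{Lemma}

\begin{proof}
Estimate \eqref{K0} follows from \eqref{g0} and \eqref{nu}. By \eqref{g1} and \eqref{nu},
\[
|\Gamma_c^>(g,h)|+|g\nu_c[h]|\le C(1+|\hat p|)w_{-l}|g|_{\infty,l}N(h).
\]
The right side has finite $|\cdot|_{2,j}$ norm if $l=j+3$. The remaining gain term $\Gamma_c^>(h,g)$ is controlled by \eqref{g1} and \eqref{g2}. Note that $\frac4{j-2}\le\frac23$ for $j\ge8$, and $\frac8{2j-1}\le\frac89$ for $j\ge5$. For \eqref{bil} with $r=2$, apply \eqref{g2} with exponent $j+\frac12$ and use duality.
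\end{proof}

\subsection{Comparison of the collision operators}
We use the standard Sobolev bounds for Fourier integral operators associated with local canonical graphs; see \cite[Section 25.3]{Hor} and \cite[Chapter XI, Section 3]{Stein}.

\begin{Lemma}[\cite{Hor,Stein}]\label{fio}
Let $X,Y$ be Riemannian manifolds of dimension $n$, let $b\in C_c^\infty(X\times Y)$, and let $\Psi$ be smooth and real. Suppose that
\begin{equation}\label{rot}
\det\begin{pmatrix}0&\nabla_y\Psi\\ \nabla_x\Psi&\nabla^2_{xy}\Psi\end{pmatrix}\ne0\qquad\text{on }\{\Psi=0\}\cap\operatorname{supp}b .
\end{equation}
For $l=0,1$ and $s\in\R$, the operator with kernel $b\,\delta^{(l)}(\Psi)$ is bounded from $H^s(Y)$ to $H^{s-l+(n-1)/2}(X)$. The bound is uniform over smooth compact families of such pairs $(b,\Psi)$ with supports in a fixed compact set.
\end{Lemma}

\begin{Proposition}\label{cons}
For $j\ge0$ and $0\le\sigma\le1$,
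\begin{align}
|(\Gamma_c-\Gamma_\infty)(h,g)|_{2,j}&\le Cc^{-2}|h|_{\infty,j+8}|g|_{\infty,j+8},\label{c2}\\
|(\Gamma_c-\Gamma_\infty)(h,g)|_{\infty,j}&\le C\Theta_\sigma(c)[h]_{\sigma,j+7}[g]_{\sigma,j+7}.\label{ci}
\end{align}
Both estimates hold for the gain and loss terms separately.
\end{Proposition}

\begin{proof}
For the loss term, \eqref{el1} and \eqref{el2} give $|\nu_c[g]-\nu_\infty[g]|\lesssim c^{-2}w_3|g|_{\infty,7}$, which suffices. For the gain term we may assume $\sigma\le\frac13$. Put $\epsilon=c^{-2}$ and $\cD_c=Q_c^+-Q_\infty^+$. For $a\in\R^3$ write
\[
E_c(a+\rho\omega)-E_c(a)=\rho\,e_a(\rho,\omega),
\]
where $e_a$ is smooth in $(a,\rho,\omega,\epsilon)$. In Steps 1 and 2, $c\ge c_1$ with $c_1$ large, and $F,G$ are supported in $\{|p|\le1\}$. Then $\cD_c(F,G)$ is supported in $\{|p|\le2\}$.

\smallskip
\noindent\emph{Step 1. Local estimate in $L^2$.}
Fix $q'$ and write $p=q'+\rho\omega$. Then $\Phi_c=\rho\Psi_\epsilon$, where
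\[
\Psi_\epsilon=\rho-\omega\cdot(p'-q')+\epsilon\,e_{q'}(\rho,\omega)\big(E_c(p')-E_c(p)\big).
\]
Take $X=\R\times\Sp$ and $Y=\R^3$. Let $b_\epsilon$ be $\cB_c$ times a fixed cutoff equal to one for $|\rho|\le3$, $|p'|\le1$. Let $\cR^{q'}_\epsilon$ have kernel $b_\epsilon\delta(\Psi_\epsilon)$. By \eqref{car},
\[
Q_c^+(F,G)(p)=\int G(q')\,\rho^{-1}(\cR_\epsilon^{q'}F)(\rho,\omega)\,dq' .
\]
At $\epsilon=0$, in local coordinates on $\Sp$, the determinant in \eqref{rot} is $\pm\det(\omega,\partial_1\omega,\partial_2\omega)\ne0$. So \eqref{rot} holds for small $\epsilon$. The operator $\partial_\epsilon\cR^{q'}_\epsilon$ has kernel
\[
(\partial_\epsilon b_\epsilon)\,\delta(\Psi_\epsilon)+b_\epsilon(\partial_\epsilon\Psi_\epsilon)\,\delta'(\Psi_\epsilon),
\]
and it is uniformly bounded on $L^2$ by Lemma \ref{fio} with $n=3$. Since $dp=\rho^2d\rho\,d\omega$, Minkowski's inequality gives
\begin{equation}\label{loc2}
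\|\cD_c(F,G)\|_{L^2}\lesssim c^{-2}\|F\|_{L^2}\|G\|_{L^1}\lesssim c^{-2}\|F\|_{L^\infty}\|G\|_{L^\infty}.
\end{equation}

\noindent\emph{Step 2. Local estimate in $L^\infty$.}
Fix $|p|\le2$ and write $p'=p+\rho\omega$, $q'=p+\rho'\omega'$. Now $\Phi_c=\rho\rho'\Psi_\epsilon$ with
\[
\Psi_\epsilon=\omega\cdot\omega'-\epsilon\,e_p(\rho,\omega)e_p(\rho',\omega').
\]
Let $\cR_\epsilon$ be the operator on $\Sp$ with kernel $\cB_c\delta(\Psi_\epsilon)$. It depends on the parameters $p,\rho,\rho'$, and
\begin{equation}\label{sph}
Q_c^+(F,G)(p)=\int_0^3\!\!\int_0^3\big\langle\cR_\epsilon F(p+\rho\,\cdot),G(p+\rho'\,\cdot)\big\rangle_{L^2(\Sp)}\,\rho\rho'\,d\rho\,d\rho' .
\end{equation}
For $\Psi_0=\omega\cdot\omega'$ the determinant in \eqref{rot} is $\pm1$ in orthonormal frames. Hence, uniformly for small $\epsilon$,
\[
\cR_\epsilon:H^s\to H^{s+1/2},\qquad\partial_\epsilon\cR_\epsilon:H^s\to H^{s-1/2}.
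\]
Let $\Delta_i$ be the projection onto the spherical harmonics of degree $\ell$ with $2^i\le\ell+1<2^{i+1}$. Taking $s=\pm2$, we get
\[
\|\Delta_i(\cR_\epsilon-\cR_0)\Delta_{i'}\|_{L^2\to L^2}\lesssim2^{-2|i-i'|}2^{-i/2}\min\{1,\epsilon2^i\}.
\]
Put $\|u\|_{(\sigma)}=\sup_i2^{i\sigma}\|\Delta_iu\|_{L^2}\lesssim\|u\|_{C^\sigma}$. Since
\[
\sum_{i\ge0}2^{-i(1/2+2\sigma)}\min\{1,\epsilon2^i\}\lesssim\Theta_\sigma(c),
\]
we obtain
\begin{equation}\label{bes}
|\langle(\cR_\epsilon-\cR_0)u_1,u_2\rangle|\lesssim\Theta_\sigma(c)\|u_1\|_{(\sigma)}\|u_2\|_{(\sigma)}.
\end{equation}
By \eqref{sph},
\begin{equation}\label{loci}
\|\cD_c(F,G)\|_{L^\infty}\lesssim\Theta_\sigma(c)\|F\|_{C^\sigma}\|G\|_{C^\sigma}.
\end{equation}

\noindent\emph{Step 3. Scaling.}
By \eqref{g0}, the final bounds in \eqref{loc2} and \eqref{loci} also hold for $0<c\le c_1$. For $R\ge1$ we have $\Theta_\sigma(c/R)\le R^2\Theta_\sigma(c)$ and
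\[
\cD_c(F,G)(p)=R^4\,\cD_{c/R}\big(F(R\,\cdot),G(R\,\cdot)\big)(p/R).
\]
So if $F,G$ are supported in $\{|p|\le R\}$, then $\cD_c(F,G)$ is supported in $\{|p|\le2R\}$ and
\begin{align*}
|\cD_c(F,G)|_{2,j}&\lesssim R^{j+15/2}c^{-2}\|F\|_{L^\infty}\|G\|_{L^\infty},\\
|\cD_c(F,G)|_{\infty,j}&\lesssim R^{j+6+2\sigma}\Theta_\sigma(c)\|F\|_{C^\sigma}\|G\|_{C^\sigma}.
\end{align*}
Decompose $h$ and $g$ by a smooth dyadic partition of unity in $|p|$. Apply these bounds to each pair of pieces, with $R$ the larger radius. The series converge because $\frac{15}2<8$ and $6+2\sigma<7$. This settles the case $\kappa=0$.

If $\kappa>0$, replacing $\psi_c$ by $\psi_\infty$ in $\Gamma_c^+$ costs at most $Cc^{-2}Q_c^+(|h|,|g|)$, which is controlled by \eqref{bil}. Write $\psi_\infty(q)=\int e^{\mathrm i\xi\cdot q}\,d\gamma(\xi)$ with $\gamma$ a Gaussian measure. Since $q=p'+q'-p$, the remaining difference is
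\[
\int e^{-\mathrm i\xi\cdot p}\,\cD_c(h_\xi,g_\xi)\,d\gamma(\xi),\qquad h_\xi(p)=e^{\mathrm i\xi\cdot p}h(p).
\]
As $[h_\xi]_{\sigma,l}\lesssim(1+|\xi|)[h]_{\sigma,l}$, the case $\kappa=0$ applies.
\end{proof}

\subsection{Known results}
We quote three results. A Maxwellian is a function $\exp(a+b\cdot p-\beta|p|^2)$ with constant coefficients and $\beta>0$.

\begin{Lemma}[{\cite{Lions}; see also \cite{Des}}]\label{lions}
Let $F\ge0$ be a nonzero global renormalized solution of the Newtonian equation in $\T^3$. Suppose that it has bounded mass, energy and entropy and satisfies the entropy inequality. Then every sequence $t_n\to\infty$ has a subsequence along which $F(t_n+\cdot)$ converges to a Maxwellian in $L^1((0,1)\times\T^3\times\R^3)$.
\end{Lemma}

Our Newtonian solutions are renormalized solutions and satisfy the entropy inequality. To see the latter, multiply the equation by $1+\log(F+\delta e^{-|p|^2})$. The error in the usual symmetrization is $O(\delta|\log\delta|)$, and Fatou's lemma applies as $\delta\to0$.

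\begin{Lemma}[{\cite[Theorem 4.2]{GMM}}]\label{gmm}
Let $\mu$ be a Maxwellian. The equation $D_\infty H=Q_\infty(\mu,H)+Q_\infty(H,\mu)$ generates a strongly continuous semigroup for the norm $\|\cdot\|_{2,6}$. There are $C,\lambda_1>0$ such that $\|H(t)\|_{2,6}\le Ce^{-\lambda_1t}\|H(0)\|_{2,6}$ whenever $H(0)$ has zero total mass, momentum and energy.
\end{Lemma}

In \cite{GMM} the Maxwellian is normalized. The general case follows by a Galilean transformation and scaling.

\begin{Lemma}[\cite{GLPS}]\label{avg}
Let $c_n\to\infty$. Suppose that $h_n\rightharpoonup h$ in $L^2_{\rm loc}$ and that $D_{c_n}h_n$ is bounded in $L^2_{\rm loc}$. Then $\int h_n\varphi\,dp\to\int h\varphi\,dp$ strongly in $L^2_{\rm loc}(dt\,dx)$ for every $\varphi\in C_c(\R^3)$.
\end{Lemma}

This is the velocity averaging lemma after the change of variables $p\mapsto\hat p$, which tends to the identity in $C^1_{\rm loc}$.

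\section{Global existence for the relativistic Boltzmann equation}

\subsection{Linear problem}
In view of \eqref{diff}, we study
\begin{equation}\label{lin}
D_ch+\nu_c[m]h=K_c[m]h+S,\qquad m\ge0,\quad\|m(t)\|_{\infty,k}\le B .
\end{equation}
Call $(r,j)$ \emph{admissible} if $r=2$ and $6\le j\le k-3$, or if $r=\infty$ and $8\le j\le k-1$.

We use two consequences of Duhamel's formula. Let $\nu(t,x,p)\ge0$, let $U(t)=\|u(t)\|_{L^\infty}$ be locally bounded, and let $\phi=\phi(t)\ge0$. Since $\int_0^t\nu e^{-\int_s^t\nu}ds\le1$ along characteristics,
\begin{equation}\label{mp1}
|D_cu+\nu u|\le\tfrac34\nu U+\phi\quad\Longrightarrow\quad\sup_{s\le t}U(s)\le4U(0)+4\int_0^t\phi\,ds .
\end{equation}
If $\nu\ge8\lambda\ge0$, then $\int_0^t\nu e^{-\int_s^t\nu}e^{\lambda(t-s)}ds\le\frac87$. Hence
\begin{equation}\label{mp2}
|D_cu+\nu u|\le\nu\big(\tfrac34U+\phi\big)\quad\Longrightarrow\quad\sup_{s\le t}e^{\lambda s}U\le7U(0)+8\sup_{s\le t}e^{\lambda s}\phi .
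\end{equation}
We also need a dispersive estimate. The map $p\mapsto\hat p$ has Jacobian $(c/p^0)^5$. Changing variables in the $L^4$ norm, we find for $\varphi$ on $\T^3$, $x\in\T^3$ and $s>0$ that
\begin{equation}\label{disp}
\|\one_L\varphi(x-s\hat p)\|_{L^2_p}\le C_L(1+s^{-3/4})\|\varphi\|_{L^\infty}^{1/2}\|\varphi\|_{L^2}^{1/2}.
\end{equation}

\begin{Lemma}\label{fin}
For admissible $(r,j)$, solutions of \eqref{lin} satisfy
\[
\|h(t)\|_{r,j}\le4e^{CBt}\Big(\|h(0)\|_{r,j}+\int_0^t\|S\|_{r,j}\,ds\Big).
\]
In particular, nonnegative solutions of \eqref{eq} are unique.
\end{Lemma}

\begin{proof}
For $r=2$, use \eqref{K2} in the energy identity. For $r=\infty$, \eqref{K1} with $l=k$ gives $w_j|K_c[m]h|\le\|h\|_{\infty,j}(\frac23\nu_c[m]+CB)$. Apply \eqref{mp1} to $w_jh$, and then Gr\"onwall's inequality.
\end{proof}

\begin{Lemma}\label{l2li}
Let $8\le j\le k$ and $\nu_0>0$. There are $c_0$ and $C$, depending on $B$ and $\nu_0$, with the following property. If $c\ge c_0$, $\nu_c[m]\ge\nu_0(1+|\hat p|)$ and $0\le\lambda\le\nu_0/8$, then solutions of \eqref{lin} satisfy
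\[
\|h(t)\|_{\infty,j}\le Ce^{-\lambda t}\|h(0)\|_{\infty,j}+C\sup_{s\le t}e^{-\lambda(t-s)}\big(\|h(s)\|_{2,3}+\|S(s)\|_{\infty,j}\big).
\]
\end{Lemma}

\begin{proof}
If $|p|\ge R$ and $c\ge R$, then $|\hat p|\ge R/2$. For large $R$ the term $CN(m)$ in \eqref{K1} is then at most $\frac1{12}\nu_c[m]$. Using \eqref{K0} for $|p|\le R$, we get for all $p$
\[
w_j|K_c[m]h|\le\nu_c[m]\big(\tfrac34|h|_{\infty,j}+CN(h)\big).
\]
Let $\mathcal U,\mathcal N,\mathcal L,\mathcal S$ be the suprema over $s\le t$ of $e^{\lambda s}$ times $\|h\|_{\infty,j}$, $\|N(h)\|_{L^\infty_x}$, $\|h\|_{2,3}$ and $\|S\|_{\infty,j}$, respectively. By \eqref{mp2},
\[
\mathcal U\le7\|h(0)\|_{\infty,j}+C\mathcal N+C\mathcal S .
\]
The part of $N(h)$ coming from $|p|\ge L$ is at most $CL^{-1}|h|_{\infty,j}$. For $|p|\le L$ we use Duhamel's formula, \eqref{K0}, and \eqref{disp} with $\varphi=N(h(s))$. This gives
\[
\mathcal N\le CL^{-1}\mathcal U+C_L\big(\|h(0)\|_{\infty,j}+\mathcal S+\mathcal N^{1/2}\mathcal L^{1/2}\big).
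\]
Choose $L$ large and apply Young's inequality.
\end{proof}

For the rest of this subsection, assume (H) with $T=\infty$. Let $\mu$ be the Maxwellian with the same mass, momentum and energy as $\psi_\infty f_0$, and put $m_\infty=\mu/\psi_\infty$. Relaxation of large bounded Newtonian solutions, for suitable weights, is also proved in \cite{HJKLP}.

\begin{Lemma}\label{newt}
The function $m_\infty$ is a Maxwellian, and $\|f(t)-m_\infty\|_{\infty,k}\to0$ as $t\to\infty$. There are $\nu_0,\eta_0>0$ such that, for all large $c\le\infty$,
\begin{equation}\label{low}
N(m-m_\infty)\le\eta_0\quad\Longrightarrow\quad\nu_c[m]\ge2\nu_0(1+|\hat p|).
\end{equation}
\end{Lemma}

\begin{proof}
Let $F=\psi_\infty f$. By (H), mass, momentum and energy pass to the limit in Lemma \ref{lions}, so every limit equals $\mu$. The function $\|F(t)-\mu\|_{L^1}$ is Lipschitz in $t$, because $Q_\infty(F,F)$ is bounded in $L^1$. Hence it tends to zero. It follows that $|m_\infty|_{\infty,k}<\infty$, so $m_\infty$ is a Maxwellian, and that $\|f(t)-m_\infty\|_{2,3}\to0$.

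By \eqref{nu}, $\nu_c[m_\infty]\ge a|\hat p|-C$ for some $a>0$, and $|\nu_c[m-m_\infty]|\lesssim(1+|\hat p|)N(m-m_\infty)$. Also $\nu_c[m_\infty]\to\nu_\infty[m_\infty]>0$ locally uniformly. This proves \eqref{low}.

Finally apply Lemma \ref{l2li} with $c=\infty$, $j=k$, $h=f-m_\infty$ and $m=\frac12(f+m_\infty)\ge\frac12m_\infty$.
\end{proof}

\begin{Proposition}\label{dec}
Let $(r,j)$ be admissible and let $B>0$. There are $\eta,c_0,\lambda>0$, and for every $T_0\ge0$ a constant $C$, with the following property. If $c_0\le c\le\infty$ and $\|m(s)-m_\infty\|_{\infty,k-1}\le\eta$ for $T_0\le s\le t$, then solutions of \eqref{lin} satisfy
\begin{equation}\label{decay}
\|h(t)\|_{r,j}\le Ce^{-\lambda t}\|h(0)\|_{r,j}+C\sup_{s\le t}e^{-\lambda(t-s)}\big(|\Pi_ch(s)|+\|S(s)\|_{r,j}\big).
\end{equation}
When $T_0=0$, the pair $(r,j)=(\infty,k)$ is also allowed.
\end{Proposition}

\begin{proof}
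By Lemma \ref{fin} we may assume $T_0=0$. The case $r=\infty$ follows from the case $(2,6)$ by Lemma \ref{l2li}, \eqref{low} and the bound $\|\cdot\|_{2,6}\lesssim\|\cdot\|_{\infty,8}$. So let $r=2$. By iteration and Lemma \ref{fin}, it suffices to find $t_*,\eta,c_0,C$ such that
\[
\|h(t_*)\|_{2,j}\le\tfrac12\|h(0)\|_{2,j}+C\Big(|\Pi_ch(0)|+\sup_{s\le t_*}\|S(s)\|_{2,j}\Big).
\]
Fix $t_*$ and suppose that no $\eta,c_0,C$ will do. Then there are $c_n\to\infty$ and solutions $h_n$ on $[0,t_*]$ with
\begin{gather*}
\|h_n(t_*)\|_{2,j}=1,\qquad\|h_n(0)\|_{2,j}\le2,\qquad\Pi_{c_n}h_n(0)\to0,\\
\sup_{s\le t_*}\big(\|S_n\|_{2,j}+\|m_n-m_\infty\|_{\infty,k-1}\big)\to0 .
\end{gather*}
By Lemma \ref{fin}, $\|h_n(t)\|_{2,j}$ is bounded on $[0,t_*]$. Along a subsequence, $h_n\rightharpoonup h$ and $h_n(0)\rightharpoonup h_0$, with $\|h_0\|_{2,j}\le2$ and $\Pi_\infty h_0=0$.

\smallskip
\noindent\emph{Step 1. Compactness.}
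By \eqref{g0} and \eqref{el2}, $K_c[m]$ has a kernel bounded by
\[
C|m|_{\infty,3}\big(|p-q|^{-1}+w_1(q)\big).
\]
So $\one_LK_c[m]$ is Hilbert--Schmidt from the norm $N$ to $L^2_p$. Off the diagonal, the kernel of $K_c[m_\infty]$ converges pointwise to that of $K_\infty[m_\infty]$. Indeed, in \eqref{car} we have $\Phi_c\to\Phi_\infty$ in $C^\infty_{\rm loc}$ and $\nabla_{p'}\Phi_\infty=q'-p\ne0$, while large $|p'|$ contribute uniformly little by the kernel bound.

By dominated convergence, $\one_LK_{c_n}[m_n]\to\one_LK_\infty[m_\infty]$ in the Hilbert--Schmidt norm, uniformly in $(t,x)$. Approximating the limit by operators of finite rank and using Lemma \ref{avg}, we obtain
\begin{equation}\label{strong}
\one_LK_{c_n}[m_n]h_n\to\one_LK_\infty[m_\infty]h\quad\text{in }L^2((0,t_*)\times\T^3\times\R^3)
\end{equation}
for every $L$.

Thus $H=\psi_\infty h$ solves the equation of Lemma \ref{gmm} in distributions, and hence along characteristics. It is the semigroup solution: their difference is bounded in $\|\cdot\|_{2,6}$, so it vanishes by the energy estimate \eqref{K2} with $\kappa=0$ and $j=5$. Applying \eqref{K0} with $\kappa=0$ to $H$, we conclude that
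\begin{equation}\label{limdec}
\|\one_LK_\infty[m_\infty]h(t)\|_{L^2}\le C_L\|H(t)\|_{2,3}\le C_Le^{-\lambda_1t}.
\end{equation}

\noindent\emph{Step 2. Contradiction.}
By \eqref{K2} and \eqref{low} there is $R$, independent of $t_*$, such that for large $n$
\[
\frac d{dt}\|h_n\|_{2,j}^2\le-\|h_n\|_{2,j}^2+C\|\one_Rh_n\|_{L^2}^2+\|S_n\|_{2,j}^2 .
\]
Duhamel's formula gives
\[
\|\one_Rh_n(t)\|_{L^2}\le2e^{-\nu_0t}+\int_0^te^{-\nu_0(t-s)}\big(\|\one_RK_{c_n}[m_n]h_n\|_{L^2}+\|S_n\|_{L^2}\big)ds .
\]
Let $n\to\infty$ and use \eqref{strong} and \eqref{limdec}. We get $1\le Ce^{-\lambda_2t_*}$ with $C,\lambda_2>0$ independent of $t_*$. This is false for large $t_*$.
\end{proof}

When $T<\infty$, Lemma \ref{fin} alone gives \eqref{decay} on $[0,T)$ for admissible pairs. In that case the conditions involving $m_\infty$ in Sections 4 and 5 are to be ignored.

\subsection{Local existence}
By \eqref{g1}, for $g\ge0$,
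\begin{equation}\label{nl}
w_k\Gamma_c^+(g,g)\le|g|_{\infty,k}\big(\tfrac23\nu_c[g]+CN(g)\big).
\end{equation}
So \eqref{mp1} shows that nonnegative solutions of \eqref{eq} satisfy
\begin{equation}\label{tame}
\|f_c(t)\|_{\infty,k}\le4\|f_c(0)\|_{\infty,k}+C\int_0^t\|N(f_c)\|_{L^\infty_x}\|f_c\|_{\infty,k}\,ds .
\end{equation}

\begin{Proposition}\label{local}
Let $c<\infty$, $f_{0,c}\ge0$ and $\|f_{0,c}\|_{\infty,k}\le B$. Then \eqref{eq} has a nonnegative solution on $[0,(CB)^{-1}]$, and $\|f_c\|_{\infty,k}\le5B$ there.
\end{Proposition}

\begin{proof}
Since $|\hat p|\le c$, \eqref{g1} and \eqref{nu} show that $\Gamma_c$ is a bounded bilinear map for the norm $\|\cdot\|_{\infty,k}$. Picard iteration gives a solution, which continues as long as this norm is bounded. To obtain nonnegative iterates, write the equation as
\[
D_cf_c+\Lambda f_c=\Gamma_c^+(f_c,f_c)+(\Lambda-\nu_c[f_c])f_c
\]
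with $\Lambda$ large. The uniform time and bound follow from \eqref{tame} and $N(f_c)\lesssim\|f_c\|_{\infty,k}$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Take any finite $c_n\to\infty$ and any data $f_{0,n}\ge0$ with $\|f_{0,n}\|_{\infty,k}\le A$ and $f_{0,n}\to f_0$ in $L^1$. By interpolation, $\|f_{0,n}-f_0\|_{2,6}\to0$. It suffices to prove the conclusions for large $n$, with constants that do not depend on the sequence. Write $f_n$ for the solutions.

In Steps 1 and 2, $T'\le T$ is finite, and $f_n$ is assumed to exist on $[0,t_n)\subset[0,T')$ with $\|f_n\|_{\infty,k}\le B$.

\smallskip
\noindent\emph{Step 1. Convergence in $L^2$.}
Let $f^\delta\ge0$ be a standard mollification of $f$ in $x$ at scale $\delta$. For a solution $f_c$, the difference $h=f_c-f^\delta$ solves \eqref{lin} with $m=\frac12(f_c+f^\delta)$ and $S=S_1+S_2+S_3$, where
\begin{equation}\label{src}
\begin{gathered}
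S_1=(p-\hat p)\cdot\nabla_xf^\delta,\qquad S_2=\Gamma_\infty(f^\delta,f^\delta)-\Gamma_\infty(f,f)^\delta,\\
S_3=(\Gamma_c-\Gamma_\infty)(f^\delta,f^\delta).
\end{gathered}
\end{equation}
Compare both terms of $S_2$ with $\Gamma_\infty(f,f)$. For admissible $(r,j)$, \eqref{bil} gives
\begin{equation}\label{S2}
\|S_2(t)\|_{r,j}\lesssim\sup_{|z|\le\delta}\|\tau^x_zf(t)-f(t)\|_{r,j+1}.
\end{equation}
So $\int_0^{T'}\|S_2\|_{2,6}\,dt\to0$ as $\delta\to0$, by dominated convergence. Lemma \ref{fin}, applied to $\tau_z^xf-f$, also shows that $\sup_{t<T'}\|f^\delta-f\|_{2,6}\to0$.

For fixed $\delta$, both $S_1$ and $S_3$ are bounded by $C_\delta w_{1-k}$. They tend to zero uniformly as $c\to\infty$, by \eqref{el1} and by \eqref{ci} with $\sigma=j=0$. Hence they tend to zero in $\|\cdot\|_{2,6}$. Apply Lemma \ref{fin}, let $n\to\infty$, and then let $\delta\to0$:
\begin{equation}\label{l2conv}
\sup_{t<t_n}\|f_n(t)-f(t)\|_{2,6}\to0 .
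\end{equation}

\noindent\emph{Step 2. A bound independent of $B$ and $T'$.}
Define $g_n$ on $[0,T)$ by
\[
D_{c_n}g_n+\nu_\infty[f]g_n=\Gamma_\infty^+(f,f),\qquad g_n(0)=f_{0,n}.
\]
The right side is bounded in $\|\cdot\|_{\infty,k-1}$. If $T=\infty$, Lemma \ref{newt} shows that $\nu_\infty[f]\ge\nu_0$ for large $t$, and that $\Gamma_\infty^+(f,f)-\nu_\infty[f]m_\infty\to0$ in this norm. Thus $\|g_n\|_{\infty,k-1}\le B_0$ on $[0,T)$, with $B_0$ depending only on $f$ and $A$. If $T=\infty$, there is also a time $T_1$, with the same dependence, such that $N(g_n-m_\infty)\le\eta_0/2$ for $t\ge T_1$.

The difference $f_n-g_n$ vanishes at $t=0$. By \eqref{g0}, \eqref{nu} and Proposition \ref{cons},
\begin{align*}
\big|(D_{c_n}+\nu_\infty[f])(f_n-g_n)\big|
&=\big|\Gamma^+_{c_n}(f_n,f_n)-\Gamma^+_\infty(f,f)-f_n(\nu_{c_n}[f_n]-\nu_\infty[f])\big|\\
&\le C_B\big(N(f_n-f)+c_n^{-1}\big).
\end{align*}
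For $|p|\le L$ we use \eqref{disp} and \eqref{l2conv}. For $|p|\ge L$ we use the weighted bounds. Letting $n\to\infty$ and then $L\to\infty$ gives
\[
\sup_{t<t_n}\|N(f_n-g_n)\|_{L^\infty_x}\to0 .
\]

In the rest of this step, $n$ is large and the constants do not depend on $B$ or $T'$. We have $N(f_n)\le C$, so \eqref{tame} gives $\|f_n(t)\|_{\infty,k}\le4Ae^{Ct}$. This is enough if $T<\infty$.

If $T=\infty$, then for $T_1\le t<t_n$ we have $\nu_{c_n}[f_n]\ge\nu_0(1+|\hat p|)$ by \eqref{low}. Also, by \eqref{g0},
\[
\Gamma_{c_n}^+(f_n,f_n)=\Gamma_{c_n}^+(f_n+g_n,f_n-g_n)+\Gamma_{c_n}^+(g_n,g_n)\le C .
\]
Use this for bounded $p$ and \eqref{nl} for large $p$. Then
\[
w_k\Gamma_{c_n}^+(f_n,f_n)\le\nu_{c_n}[f_n]\big(\tfrac34\|f_n\|_{\infty,k}+C\big),
\]
and \eqref{mp2} applies from time $T_1$ with $\lambda=0$.

In both cases $\|f_n\|_{\infty,k}\le A_1$ on $[0,t_n)$, with $A_1\ge A$ independent of $B$ and $T'$. Now take $B=5A_1$ and let $t_n\le T'$ be maximal. Proposition \ref{local} forces $t_n=T'$ for large $n$. If $T<\infty$, taking $T'=T$ completes the proof.

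\smallskip
\noindent\emph{Step 3. Large times.}
Let $T=\infty$, and enlarge $A_1$ so that $A_1\ge|m_\infty|_{\infty,k}+2$. By \eqref{el1}, the maps
\[
(a,b,\beta)\mapsto\Pi_c\exp(a+b\cdot p-\beta E_c)
\]
converge in $C^1$ near the parameters of $m_\infty$ as $c\to\infty$. Up to the sign of a column, the limiting Jacobian is the Gram matrix of $1,p,E_\infty$ in $L^2(\mu\,dp)$, which is invertible. Moreover $\Pi_{c_n}f_{0,n}\to\Pi_\infty m_\infty$. So there are equilibria $m_{c_n}$ with $\Pi_{c_n}m_{c_n}=\Pi_{c_n}f_{0,n}$ whose parameters converge to those of $m_\infty$. In particular,
\begin{equation}\label{eqconv}
|m_{c_n}-m_\infty|_{\infty,k}\to0 .
\end{equation}

The difference $h_n=f_n-m_{c_n}$ solves \eqref{lin} with $S=0$, $\Pi_{c_n}h_n=0$ and $m=\frac12(f_n+m_{c_n})\ge\frac12m_{c_n}$. By \eqref{low}, Lemma \ref{l2li} and \eqref{l2conv}, for each fixed $t$,
\[
\limsup_{n\to\infty}\|h_n(t)\|_{\infty,k}\le Ce^{-\nu_0t/8}+C\sup_{s\le t}e^{-\nu_0(t-s)/8}\|f(s)-m_\infty\|_{2,3}.
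\]
By Step 2, $C$ does not depend on $t$, so the right side tends to zero as $t\to\infty$. Given $\varepsilon>0$, we can therefore fix $T_2$ with $\|h_n(T_2)\|_{\infty,k}\le\varepsilon$ for large $n$.

Let $\eta,\lambda$ and $C_*\ge1$ be given by Proposition \ref{dec} for $B=5A_1$, $T_0=0$ and $(r,j)=(\infty,k)$. Suppose that
\begin{equation}\label{boot}
\|h_n(s)\|_{\infty,k}\le C_*\varepsilon e^{-\lambda(s-T_2)}\qquad\text{for }T_2\le s\le t,
\end{equation}
as is true for $t=T_2$. If $C_*\varepsilon\le1$, then $\|f_n\|_{\infty,k}\le A_1$ on $[T_2,t]$. So $f_n$ extends to time $t+(CA_1)^{-1}$ with bound $5A_1$. Lemma \ref{fin} gives $\|h_n\|_{\infty,k-1}\le C\varepsilon$ from $T_2$ up to that time.

Fix $\varepsilon$ so small that also $C\varepsilon\le\eta$. Since $m-m_\infty=\frac12h_n+m_{c_n}-m_\infty$, Proposition \ref{dec} extends \eqref{boot} to the longer interval. By induction, $f_n$ is global and \eqref{relax} holds. The uniform convergence follows from \eqref{l2conv} on bounded time intervals, and from \eqref{relax}, \eqref{eqconv} and Lemma \ref{newt} for large times. \qed

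\begin{remark}\label{conv}
Conversely, let $c_n\to\infty$, and let $f_n\ge0$ be solutions on $[0,T)$ that are uniformly bounded in $\|\cdot\|_{\infty,k}$, with data converging in $L^1$ to $f_0\not\equiv0$. Then (H) holds. Indeed, let $f$ be a weak-$*$ limit of a subsequence. Lemma \ref{avg} gives $f_n(p)f_n(q)\rightharpoonup f(p)f(q)$. In the weak form of \eqref{eq}, this product is integrated against
\[
\int_{\Sp}v_c\,[\psi_c(q')\varphi(p')-\psi_c(q)\varphi(p)]\,d\omega ,
\]
which is $O(|p|+|q|)$ and converges locally uniformly. So $f$ is a bounded Newtonian solution.
\end{remark}

\section{Global-in-time Newtonian limit in $L^2_{x,p}$}

\subsection{Spatial regularity of the Newtonian solution}

\begin{Lemma}\label{xreg}
Assume \textup{(H)} and let $(r,j)$ be admissible. There is $\lambda>0$ such that
\[
\|\tau^x_zf(t)-f(t)\|_{r,j}\le Ce^{-\lambda t}\|\tau^x_zf_0-f_0\|_{r,j}\qquad(z\in\R^3,\ t<T).
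\]
\end{Lemma}

\begin{proof}
The function $h=\tau_z^xf-f$ solves \eqref{lin} with $c=\infty$, $S=0$ and $m=\frac12(\tau_z^xf+f)$. Also $\Pi_\infty h=0$. By Lemma \ref{newt}, \eqref{decay} applies with $T_0$ independent of $z$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
Put $j=k-8$ and $\delta=c^{-2}$. We first treat $r=2$ and $r=\infty$ together, assuming that $\|\tau^x_zf_0-f_0\|_{r,j+3}\lesssim|z|^\alpha$. Lemma \ref{xreg} gives, uniformly in time,
\[
\|f^\delta-f\|_{r,j+3}\lesssim\delta^\alpha,\qquad\|\nabla_xf^\delta\|_{r,j+3}\lesssim\delta^{\alpha-1}.
\]
Consider $h=f_c-f^\delta$, whose source is \eqref{src}. By \eqref{el1} and \eqref{S2},
\[
\|S_1\|_{r,j}+\|S_2\|_{r,j}\lesssim c^{-2}\delta^{\alpha-1}+\delta^\alpha\lesssim c^{-2\alpha}.
\]
The conservation laws of the two equations give
\[
\Pi_ch(t)=\Pi_c(f_{0,c}-f_0)+(\Pi_c-\Pi_\infty)(f_0-f(t)).
\]
Hence $|\Pi_ch(t)|\lesssim\|f_{0,c}-f_0\|_{r,j}+c^{-2}$, by \eqref{el1}.

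Take $c_0$ large and $\varepsilon_0$ small. By \eqref{relax}, \eqref{eqconv} and Lemma \ref{newt}, the function $m=\frac12(f_c+f^\delta)$ then satisfies the hypothesis of Proposition \ref{dec} with a fixed $T_0$. Therefore
\begin{equation}\label{master}
\sup_{t<T}\|f_c-f\|_{r,j}\lesssim\|f_{0,c}-f_0\|_{r,j}+c^{-2\alpha}+\sup_{t<T}\|(\Gamma_c-\Gamma_\infty)(f^\delta,f^\delta)\|_{r,j}.
\end{equation}
For $r=2$ the last term is $O(c^{-2})$ by \eqref{c2}. \qed

\section{Global-in-time Newtonian limit in $L^\infty_{x,p}$}

Regularity in $p$ follows from Galilean invariance.

\begin{Lemma}\label{preg}
Under the assumptions of Theorem \ref{T3}, let $\sigma'=\min\{\alpha,\sigma\}$. Then
\[
\sup_{t<T}\|\tau_z^pf(t)-f(t)\|_{\infty,k-1}\lesssim|z|^{\sigma'}\qquad(|z|\le1).
\]
\end{Lemma}

\begin{proof}
We may assume that $|z|$ is small. The function $\tilde f(t,x,p)=f(t,x+tz,p+z)$ solves \eqref{eq} with $c=\infty$ and with $\psi_\infty(q)$ replaced by $\psi_\infty(q+z)$. Since $\psi_\infty$ is Lipschitz, \eqref{bil} with $\kappa=0$ shows that
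\[
D_\infty\tilde f=\Gamma_\infty(\tilde f,\tilde f)+S,\qquad\|S\|_{\infty,k-1}\lesssim|z| .
\]
A change of variables gives $|\Pi_\infty(\tilde f-f)|\lesssim|z|$. Moreover,
\[
\|\tilde f-m_\infty\|_{\infty,k-1}\lesssim\|f-m_\infty\|_{\infty,k-1}+|z| .
\]
So \eqref{decay} applies to $\tilde f-f$ and yields $\|\tilde f-f\|_{\infty,k-1}\lesssim|z|^\sigma$. Finally, by Lemma \ref{xreg},
\[
\|\tilde f(t)-\tau_z^pf(t)\|_{\infty,k-1}\lesssim e^{-\lambda t}(t|z|)^\alpha\lesssim|z|^\alpha .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By Lemma \ref{preg}, $[f^\delta(t,x)]_{\sigma',k-1}\le C$. By \eqref{ci}, the last term of \eqref{master} with $r=\infty$ is $O(\Theta_{\sigma'}(c))$. If $\sigma'=\sigma$ we are done. If $\sigma'=\alpha$, use $\Theta_\alpha(c)\lesssim c^{-2\alpha}$.
\end{proof}

\section{Optimality of the convergence rates}

\subsection{Proof of Theorem \ref{T4}(i)}
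The limit in question is $\|m_c-m_\infty\|_{L^2(|p|\le1)}$. The parameters of $m_c$ are close to those of $m_\infty$, so $\beta_c$ is bounded below. On the unit ball, $|m_c-m_\infty|\gtrsim|\log m_c-\log m_\infty|$ and
\[
\log m_c-\log m_\infty=\text{(a polynomial of degree at most two)}+\frac{\beta_c|p|^4}{8c^2}+O(c^{-4}).
\]
The function $|p|^4$ has positive $L^2$ distance from these polynomials. This proves (i). \qed

\subsection{Proof of Theorem \ref{T4}(ii)}
Let $\mu=(2\pi)^{-3/2}e^{-|p|^2/2}$. Suppose that $G(x,p)$ is bounded and vanishes for $|p|\ge1$. By \cite[Theorem 1.1]{DHWY}, for small $|\eta|$ the datum $\mu+\eta G$ has a global Newtonian solution with $0\le f\le C\sqrt\mu$. Thus (H) holds with $T=\infty$. Fix a nonzero $\chi\in C_c^\infty(\frac12,1)$ with $\chi\ge0$.

Part (i) covers the case $\alpha=1$, $\sigma>\frac14$. It remains to attain $c^{-2\alpha}$ for $\alpha<1$ with data smooth in $p$, and to attain $\Theta_\sigma(c)$ for $\sigma\le\frac14$ with data independent of $x$.

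\smallskip
\noindent\emph{Step 1. The rate $c^{-2\alpha}$.}
Let $\varphi(x)=\sum_{n\ge0}2^{-n\alpha}\cos(2^{n+1}\pi x_1)$. Then $\varphi\in C^\alpha$, and Parseval's identity gives $\|\varphi(\cdot+z)-\varphi\|_{L^2}\gtrsim|z_1|^\alpha$ for small $z$. Take $f_0=\mu+\eta\varphi(x)\chi(|p|)$. For $t\le1$ and large $c$,
\[
\|f_0(x-t\hat p,p)-f_0(x-tp,p)\|_{L^2(\Omega)}\ge at^\alpha c^{-2\alpha}
\]
with $a>0$. The rest of $f_c(t)-f(t)$ is
\[
\int_0^t\big[Q_c(f_c,f_c)(s,x-(t-s)\hat p,p)-Q_\infty(f,f)(s,x-(t-s)p,p)\big]ds .
\]
On $\Omega$ the integrand is $O(c^{-2\alpha})$. To see this, first replace $f_c$ by $f$, using Theorem \ref{T3} and \eqref{bil}. Then replace $Q_c$ by $Q_\infty$, using \eqref{ci} and Lemma \ref{preg}. Finally replace $\hat p$ by $p$, using Lemma \ref{xreg} and \eqref{bil}. Hence
\[
\|f_c(t)-f(t)\|_{L^2(\Omega)}\ge(at^\alpha-Ct)c^{-2\alpha},
\]
and it suffices to fix a small $t$.

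\smallskip
\noindent\emph{Step 2. Reduction for the rate $\Theta_\sigma$.}
Let $0<\sigma\le\frac14$ and $f_0=\mu\pm\eta G(p)$ with $G\in C^\sigma$. By uniqueness, $f$ and $f_c$ do not depend on $x$. For $s\le1$ we have
\[
\|f_c(s)-f(s)\|_{\infty,8}\lesssim s\,\Theta_\sigma(c),\qquad[f(s)-f_0]_{\sigma,7}\lesssim s .
\]
The first bound follows from Lemmas \ref{fin} and \ref{preg} and \eqref{ci}. The second follows from Lemma \ref{preg} and \eqref{bil}, because $Q_\infty$ commutes with translations in $p$. Integrating the two equations and using \eqref{bil} and \eqref{ci}, we obtain for $t\le1$
\[
\big\|f_c(t)-f(t)-t(Q_c-Q_\infty)(f_0,f_0)\big\|_{L^\infty}\le Ct^2\Theta_\sigma(c).
\]
The function $(Q_c-Q_\infty)(f_0,f_0)$ is continuous in $p$. Its average over the two signs is $\eta^2(Q_c-Q_\infty)(G,G)+O(c^{-2})$, and $c^{-2}=o(\Theta_\sigma(c))$. So it suffices to find $G$ with $G(0)=0$ and $\cD_c(G,G)(0)\gtrsim\Theta_\sigma(c)$ along a sequence $c\to\infty$. One of the two signs then works along a subsequence, at a small fixed time $t$.

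We take $G(p)=\chi(|p|)u(p/|p|)$. By \eqref{sph}, we need $u\in C^\sigma(\Sp)$ such that, along a sequence,
\begin{equation}\label{goal}
\langle(\cR_\epsilon-\cR_0)u,u\rangle\gtrsim\Theta_\sigma(c)\qquad\text{for }p=0,\quad\rho,\rho'\in[\tfrac12,1].
\end{equation}

\noindent\emph{Step 3. A lacunary series.}
At $p=0$ and for small $\epsilon=c^{-2}$, we have $\Psi_\epsilon=\omega\cdot\omega'-y$, where
\[
y=\epsilon\,\frac{E_c(\rho)E_c(\rho')}{\rho\rho'}\in\Big[\frac\epsilon{20},\frac\epsilon4\Big].
\]
On $\{\Psi_\epsilon=0\}$ the factor $\cB_c$ is a constant close to $2$. By the Funk--Hecke formula, $\cR_\epsilon$ multiplies harmonics of degree $\ell$ by $2\pi\cB_cP_\ell(y)$, where $P_\ell$ is the Legendre polynomial. In particular $\cR_0$ annihilates harmonics of odd degree. We recall from \cite[Section 7.3]{Sze} that
\begin{equation}\label{bern}
|P_\ell(\cos\theta)|\lesssim(1+\ell\sin\theta)^{-1/2}.
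\end{equation}

If $\ell=4i+1$, then $P_\ell(0)=0$ and $P_\ell'(0)=\ell\binom{4i}{2i}2^{-4i}\gtrsim\sqrt\ell$. By Legendre's equation, $\ell P_\ell(s/\ell)/P'_\ell(0)\to\sin s$ in $C^1[0,1]$ as $i\to\infty$. So for large $\ell$ of this form,
\[
P_\ell(y)\ge a_0\sqrt\ell\,y\qquad(0\le y\le1/\ell)
\]
with an absolute constant $a_0>0$.

Let $Z_\ell$ be the zonal harmonic $P_\ell(\cos\theta)$, normalized in $L^2(\Sp)$. Let $\Lambda\ge4$ be a power of two, and put
\[
\ell_i=\Lambda^i+1,\qquad V=\sum_{i\ge i_0}\ell_i^{-\sigma}Z_{\ell_i}
\]
with $i_0$ large. Then $\|V\|_{(\sigma)}\lesssim1$. For $c^2=\ell_n$ with $n\ge2i_0$,
\[
\langle(\cR_\epsilon-\cR_0)V,V\rangle\ge\frac{a_1}{\ell_n}\sum_{i=i_0}^n\ell_i^{1/2-2\sigma}-C\Lambda^{-1/2}\ell_n^{-1/2-2\sigma},
\]
where $a_1>0$ and $C$ are absolute. Fix $\Lambda$ so large that $C\Lambda^{-1/2}\le a_1/2$. If $\sigma<\frac14$, keep only the term $i=n$. If $\sigma=\frac14$, the sum is at least $n/2\gtrsim\log c$. In both cases
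\begin{equation}\label{Vlow}
\langle(\cR_\epsilon-\cR_0)V,V\rangle\ge a_2\Theta_\sigma(c),
\end{equation}
with $a_2>0$ independent of $i_0$.

\smallskip
\noindent\emph{Step 4. Cutting off the poles.}
By \eqref{bern} and the interior gradient estimate for eigenfunctions on balls of radius $1/\ell$,
\[
|Z_\ell|+\ell^{-1}|\nabla Z_\ell|\lesssim(\sin\theta+1/\ell)^{-1/2}.
\]
Let $0\le\zeta\le1$ be smooth, zero near the poles, and equal to one where $\sin\theta\ge d$. Then $|\zeta Z_\ell|+\ell^{-1}|\nabla(\zeta Z_\ell)|\le C_d$, so the lacunary series $u=\zeta V$ belongs to $C^\sigma$. If $i_0$ is large in terms of $d$, then for $\ell\ge\ell_{i_0}$,
\[
\|(1-\zeta)Z_\ell\|_{L^2}+\ell^{-1}\|(1-\zeta)Z_\ell\|_{H^1}\le C\sqrt d .
\]
Consequently
\[
\|\Delta_l(V-u)\|_{L^2}\le C\sqrt d\sum_i\ell_i^{-\sigma}\min\{1,2^{-l}\ell_i\}\le C\sqrt d\,2^{-l\sigma},
\]
that is, $\|V-u\|_{(\sigma)}\le C\sqrt d$. For small $d$, \eqref{Vlow} and \eqref{bes} give \eqref{goal}. \qed

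\section{Planar data of arbitrary size}

In this section $c=\infty$, $\kappa=0$ and $x\in\T$. We drop the subscript $\infty$ from $Q$ and $\nu$, and write $\langle p\rangle=(1+|p|^2)^{1/2}$.

\begin{Lemma}[\cite{Zhu}]\label{zhu}
Let $k>6$, and let $f_0(x_1,p)\ge0$ satisfy $\|f_0\|_{\infty,k}<\infty$.
\begin{enumerate}
\item There is a global solution $f\ge0$ with $\|f(t)\|_{\infty,k}\le Ce^{Ct}$.
\item $\sup_{t\ge0}\int_t^{t+1}\|f\nu[f]\|_{L^1}\,ds<\infty$.
\item There are $\vartheta\in(0,1)$ and $C_k$ such that, for every $g(p)\ge0$,
\[
\langle p\rangle^kQ^+(g,g)\le\|\langle\cdot\rangle^kg\|_{L^\infty}\big((1-\vartheta)\nu[g]+\mathcal F[g]\big),
\]
where $\mathcal F[g](p)=C_k\int_{\langle q\rangle\ge\vartheta\langle p\rangle}|q_1-p_1|g(q)\,dq$.
\end{enumerate}
\end{Lemma}

Parts (1) and (3) are Corollary 1.2 and Lemma 4.1 of \cite{Zhu}. Part (2) follows from Lemmas 2.1 and 3.2 there, applied from time $t$. Their constants depend only on a bound for the relative entropy, which does not increase.

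\begin{proof}[Proof of Theorem \ref{T5}]
\emph{Step 1. Decay in $L^1$.}
The entropy dissipation is integrable on $(0,\infty)$. By Lemma \ref{zhu}(2), the inequality $(a-b)^2\le(a+b)(a-b)\log\frac ab$ and the Cauchy--Schwarz inequality,
\begin{equation}\label{Qsmall}
\int_t^{t+1}\|Q(f,f)\|_{L^1}\,ds\to0\qquad(t\to\infty).
\end{equation}
The Maxwellians given by Lemma \ref{lions} have the mass and momentum of $f_0$, and no larger energy or entropy. So their temperatures lie in a compact subset of $(0,\infty)$, and they all lie between two fixed Maxwellians $\mu_-\le\mu_+$. Put
\[
G_+=(f-\mu_+)_+,\qquad G_-=(\mu_--f)_+ .
\]
Then $|D_\infty G_\pm|\le|Q(f,f)|$, and $\int_t^{t+1}\|G_\pm\|_{L^1}\,ds\to0$ by Lemma \ref{lions}. With \eqref{Qsmall} and the energy bound, this gives $\|w_1G_\pm(t)\|_{L^1}\to0$.

\smallskip
\noindent\emph{Step 2. Estimates along characteristics.}
We use the flux identity of \cite[Lemma 2.2]{Zhu}. Let $\phi$ be the periodic function with $\phi'=\delta_0-1$ and $|\phi|\le\frac12$. For $G(s,y,q)\ge0$, test $D_\infty G$ against $\operatorname{sgn}(q_1-p_1)\phi(y-x-sp_1)$. For almost every $x$ this gives
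\begin{multline*}
\int_t^{t+1}\!\!\int|q_1-p_1|G(s,x+sp_1,q)\,dq\,ds\\
\le\sup_{t\le s\le t+1}\|(1+|q_1-p_1|)G(s)\|_{L^1}+\int_t^{t+1}\|D_\infty G\|_{L^1}\,ds .
\end{multline*}
For $G_+$ restricted to $\langle q\rangle\ge\vartheta\langle p\rangle$, the right side is $o(1)$ as $t\to\infty$, uniformly in $p$. For $G_-$ it is $o(1)(1+|p_1|)$. Also
\[
\nu[f]\ge2\pi\int|q_1-p_1|(\mu_--G_-)\,dq,\qquad\int|q_1-p_1|\mu_-\,dq\gtrsim1+|p_1| .
\]
Hence there is $\nu_1>0$ with the following property. For every $\varepsilon>0$ there is $T_\varepsilon$ such that, along almost every characteristic,
\begin{equation}\label{char}
\int_t^{t+1}\nu[f]\,ds\ge\nu_1,\qquad\int_t^{t+1}\mathcal F[G_+]\,ds\le\varepsilon\qquad(t\ge T_\varepsilon).
\end{equation}

\noindent\emph{Step 3. The uniform bound.}
Let $M(t)=\sup_{s\le t}\|\langle p\rangle^kf(s)\|_{L^\infty}$. Choose $R$ so that $\mathcal F[\mu_+]\le\varepsilon$ for $|p|\ge R$. For such $p$, apply Lemma \ref{zhu}(3) to $f$ and use $\mathcal F[f]\le\mathcal F[G_+]+\varepsilon$. For $|p|\le R$, use
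\[
Q^+(f,f)\le Q^+(G_+,G_+)+2Q^+(\mu_+,G_+)+C .
\]
Lemma \ref{zhu}(3) applies to the first term. By \eqref{g0}, splitting at $|p-q|=d$, the second is at most $C(d^2M+d^{-2}\nu[f])$. With $d$ small we obtain, for all $p$,
\[
\langle p\rangle^kQ^+(f,f)\le M\big((1-\vartheta)\nu[f]+\mathcal F[G_+]+\varepsilon\big)+C_\varepsilon(1+\nu[f]).
\]
Apply Duhamel's formula from time $T_\varepsilon$, and use \eqref{char} on unit intervals. For $t\ge T_\varepsilon$ this gives
\[
M(t)\le M(T_\varepsilon)+\Big(1-\vartheta+\frac{2\varepsilon}{1-e^{-\nu_1}}\Big)M(t)+C'_\varepsilon .
\]
For small $\varepsilon$ the coefficient of $M(t)$ on the right is less than one. Since $M(t)$ is finite by Lemma \ref{zhu}(1), it is bounded uniformly in $t$. This proves (H) with $T=\infty$.
\end{proof}

\end{document}
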